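# Cycle decompositions of compact metric spaces in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos proved that every class of finite length in his completed first homology group of a compact metric space is a sum of circles of least possible total length. He asked for a version in higher dimensions. We prove one for every compact metric space and every dimension $n\ge2$, with coefficients in $\mathbb Z$ or $\mathbb Z/m$. Circles are replaced by flat limits of connected cycles, which over $\mathbb Z$ are integral currents in the space. We also show that singular cycles do not suffice: the verbatim generalisation is false for every $n\ge2$, even for a space homeomorphic to $S^n\times[0,1]^2$.

## 1. Introduction

### Previous results

Georgakopoulos [G] completes the singular homology group $H_1(X)$ of a metric space in a pseudometric that measures the area one must glue to $X$ to kill a class. His main theorem [G, Theorems 1.4 and 3.4] says that, for compact $X$, every class $C$ of finite length $\ell(C)$ is a convergent sum of classes of circles whose lengths add up to exactly $\ell(C)$. He asks for a generalisation to dimension $n$, leaving the choice of $n$-dimensional volume open [G, Problems 1.6 and 12.1]. I know of no earlier solution.

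The related existence theorems in higher dimensions assume local regularity of $X$. Mass minimisers exist in the homology classes of integral currents of compact Lipschitz neighbourhood retracts (Federer and Fleming [FF]). More generally, they exist in compact quasiconvex spaces with local cone inequalities (Wenger [W2, Theorem 1.5]).

For arbitrary compact $X$, Ambrosio and Kirchheim [AK] provide weak limits of minimising sequences, and Bonicatto, Del Nin and Pasqualetto [BDP] decompose a given integral current into indecomposable ones. These results do not control the homology class of a limit. Our theorems control it with no assumption beyond compactness.

### Definitions

Throughout, $X$ is a nonempty compact metric space and $\Gamma$ is $\mathbb Z$ or $\mathbb Z/m$. For $a\in\Gamma$, $|a|$ is the least absolute value of an integer representing $a$. We embed $X$ isometrically in the Banach space $E=C(X)$ by $x\mapsto d(x,\cdot)$.

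**The group.** Fix a class of connected spaces, called *patches*. An *extension* is a metric space $X'$ containing $X$ isometrically, in which each component of $X'\setminus X$ is homeomorphic to a patch. For $c\in H_n(X;\Gamma)$ put
$$\|c\|=\inf\{\mathcal H^{n+1}(X'\setminus X): X'\text{ is an extension in which }c\text{ vanishes}\}\in[0,\infty].$$
Gluing two extensions along $X$ gives the triangle inequality. Let $\hat H_n(X)$ be the group obtained by factoring out the classes of norm zero and completing. Write $[\![z]\!]$ for the class of a cycle $z$ in this group. A *σ-representative* of $C$ is a finite or infinite sequence of cycles whose classes sum to $C$.

For $n=1$, with open discs and annuli as patches, this is the group of [G]. In dimension $n$, a *cylinder* will mean $N\times(0,1)$, where $N$ is a *$\Gamma$-pseudomanifold*. This is a finite pure $n$-dimensional simplicial complex with oriented $n$-simplices such that:

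- each $(n-1)$-simplex is either *regular*, lying in exactly two $n$-simplices that induce opposite orientations on it, or (only if $\Gamma=\mathbb Z/m$) *singular*, lying in exactly $m$ that induce the same orientation;
- any two $n$-simplices are joined by a chain of $n$-simplices crossing regular faces.

The sum of the $n$-simplices defines $[N]\in H_n(N;\Gamma)$. For $n=1$ and $\Gamma=\mathbb Z$ or $\mathbb Z/2$, the cylinders are exactly the annuli.

**Volume.** For a Lipschitz map $f$ on a compact $k$-dimensional polyhedron let
$$\operatorname{vol}(f)=\int\#f^{-1}(y)\,d\mathcal H^k(y).$$
For a Lipschitz singular chain put $\operatorname{vol}(\sum a_i\sigma_i)=\sum|a_i|\operatorname{vol}(\sigma_i)$. For $C\in\hat H_n(X)$ put
$$\operatorname{vol}(C)=\inf\{\liminf_k\operatorname{vol}(z_k): z_k\text{ Lipschitz cycles in }X,\ [\![z_k]\!]\to C\}.$$
This function is subadditive and lower semicontinuous. For $n=1$ it is $\ell(C)$, since rectifiable paths have Lipschitz parametrisations. As in [G], a class $C\ne0$ of finite volume is *primitive* if $C=C'+C''$ and $\operatorname{vol}(C)=\operatorname{vol}(C')+\operatorname{vol}(C'')$ force $C'=0$ or $C''=0$.

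**Limit cycles.** For a Lipschitz $n$-cycle $z$ in $E$ let
$$F(z)=\inf\{\operatorname{vol}(w): w\text{ a Lipschitz }(n+1)\text{-chain in }E,\ \partial w=z\}.$$
Call a Lipschitz cycle in $X$ *connected* if any two points on its simplices are joined by a rectifiable path in $X$. The zero cycle is connected. Every Lipschitz cycle in $X$ is a finite sum of pairwise disjoint connected cycles, and their volumes add up to its volume.

For $n\ge2$, a *limit cycle* is an element of the completion $\mathcal L$ of the set of connected cycles in the pseudometric $F(a-b)$. Its volume is defined in the manner of Lebesgue area:
$$\overline{\operatorname{vol}}(T)=\inf\{\liminf_k\operatorname{vol}(z_k):z_k\text{ connected},\ z_k\to T\}.$$
For $n=1$, a limit cycle simply means a closed Lipschitz curve, and $\overline{\operatorname{vol}}$ is its length.

### Results

**Theorem A.** *Let $X$ be a compact metric space. Let $n\ge2$, or let $n=1$ and $\Gamma\in\{\mathbb Z,\mathbb Z/2\}$. Suppose that the patches include the cylinders.*

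1. *Every limit cycle $T$ has a canonical class $[\![T]\!]\in\hat H_n(X)$. For $n\geq2$, it is given by a 1-Lipschitz extension of $z\mapsto[\![z]\!]$ to $\mathcal L$.*
2. *For every $L<\infty$, the set $\{C\in\hat H_n(X):\operatorname{vol}(C)\le L\}$ is compact.*
3. *Every class $C$ of finite volume has a σ-representative $(T_i)$ by limit cycles such that every $[\![T_i]\!]$ is primitive and*
$$\sum_i\overline{\operatorname{vol}}(T_i)=\operatorname{vol}(C).$$
*No σ-representative by limit cycles or Lipschitz cycles has smaller total volume. For $n=1$ the $T_i$ are simple closed curves.*

For $n=1$, part 3 is the theorem of [G], of which we obtain a short proof. Section 8 explains the restriction on $\Gamma$ in that case. For classes of infinite volume there is nothing to minimise.

Over $\mathbb Z$, limit cycles of finite volume are rectifiable objects in $X$, and one can also minimise their mass $\mathbf M$. Call an Ambrosio–Kirchheim integral cycle in $X$ *admissible* if it is a limit of connected cycles in the filling distance of currents (see §6).

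**Theorem B.** *In the setting of Theorem A, let $n\ge2$ and $\Gamma=\mathbb Z$.*

1. *The admissible integral cycles embed canonically in $\mathcal L$, and include all limit cycles of finite volume. Thus the $T_i$ above are integral currents supported in $X$, and their classes depend only on these currents.*
2. *Every class $C$ of finite volume has a σ-representative $(T_i)$ by admissible integral cycles of least total mass. This total is at most $\liminf\mathbf M(z_k)$ for all Lipschitz cycles $z_k$ with $[\![z_k]\!]\to C$.*
3. *If any two points of $X$ are joined by a rectifiable path, then for such a minimiser the single cycle $T=\sum T_i$ represents $C$, and $\mathbf M(T)=\sum\mathbf M(T_i)$.*

The last identity is the analogue of the edge-disjointness of cycles in a graph.

Our third result shows that one has to go beyond singular cycles. Call a function $\mu$ from singular $n$-simplices in Euclidean space to $[0,\infty]$ a *content* if $\mu(\sigma)\ge\mathcal H^n(\operatorname{im}\sigma)$, with equality for affine embeddings. Extend it to chains by $\mu(\sum a_i\sigma_i)=\sum|a_i|\mu(\sigma_i)$. Examples are Hausdorff measure with or without multiplicity, and $\operatorname{vol}$ extended by $\infty$ to non-Lipschitz simplices.

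**Theorem C.** *For every $n\ge2$ there are a number $v>0$ and a subset $X$ of a Euclidean space, homeomorphic to $S^n\times[0,1]^2$, with the following property. For every $\Gamma$ and every class of patches, $\hat H_n(X)=H_n(X;\Gamma)=\Gamma$. For every content $\mu$, the class $1$ has representatives of content arbitrarily close to $v$, but each of its σ-representatives by singular cycles has total content greater than $v$.*

So [G, Problem 12.1], read with singular cycles, has a negative answer in every dimension $n\ge2$.

The main step towards Theorem A is Proposition 2, which replaces an arbitrary filling between two connected cycles by a single cylinder of the same volume. It adapts the idea, found in Gromov [Gr, Appendix 2] and White [Wh] (see also [Br]), that in dimensions at least three topology can be changed at no cost in volume. Obtaining indecomposable pieces by extremising an auxiliary sum follows [ACMM] and [BDP]. The infinitely many handles in Theorem C are inspired by Fleming's example [Fl].

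## 2. Homotopies give extensions

Constants $c_n$ depend only on $n$ and may change from line to line.

We use Kirchheim's area formula [K]. A Lipschitz map $f$ from a $k$-simplex to a metric space has, almost everywhere, a metric differential $\operatorname{md}f_x$, which is a seminorm on $\mathbb R^k$. Moreover,
$$\operatorname{vol}(f)=\int J(\operatorname{md}f_x)\,dx,\qquad J(s)=\frac{\omega_k}{\operatorname{Leb}\{s\le1\}},$$
where $\omega_k$ is the volume of the Euclidean unit ball. The function $J$ is monotone and is continuous under decreasing limits.

Let $f_0,f_1$ be Lipschitz maps from an $n$-dimensional polyhedron to $E$. Suppose that $\|f_0-f_1\|_\infty\le\varepsilon$ and that both metric differentials at $x$ are bounded by a seminorm $s_x$. The straight-line homotopy $h$ then has metric differential at most $(\xi,\tau)\mapsto s_x(\xi)+\varepsilon|\tau|$. The unit ball of this seminorm is a double cone over that of $s_x$, so
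$$\operatorname{vol}(h)\le c_n\,\varepsilon\int J(s_x)\,dx.\tag{1}$$

**Lemma 1.** *Suppose the patches include the cylinders. Let $N$ be a $\Gamma$-pseudomanifold and $H:N\times[0,1]\to E$ a Lipschitz map whose ends $H_0,H_1$ map into $X$. Then*
$$\|H_{0*}[N]-H_{1*}[N]\|\le\operatorname{vol}(H).$$

*Proof.* Realise $N$ in $\mathbb R^s$ and put $\rho(x,t)=t(1-t)\,(1,t,x)$. For $\eta>0$ consider
$$H^\eta=(H,\eta\rho):N\times[0,1]\to E\oplus\mathbb R^{s+2},$$
where the target has the sum norm. Let $X'$ be the union of $X=X\times\{0\}$ and the image of $H^\eta$.

The map $\rho$ vanishes exactly on the two ends. Elsewhere, $(x,t)$ can be recovered continuously from $\rho(x,t)$. Hence $H^\eta$ maps $N\times(0,1)$ homeomorphically onto $X'\setminus X$. So $X'$ is an extension, and $H_0$ and $H_1$ are homotopic in it. By dominated convergence,
$$\mathcal H^{n+1}(X'\setminus X)=\int J(\operatorname{md}H+\eta|D\rho|)\longrightarrow\operatorname{vol}(H)\qquad(\eta\to0).\qquad\square$$

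## 3. Replacing a filling by one cylinder

**Proposition 2.** *Let $n\ge2$ and suppose the patches include the cylinders. If $a,b$ are connected $n$-cycles in $X$, then*
$$\|[\![a]\!]-[\![b]\!]\|\le F(a-b).$$

We first record two topological facts. Call a $\Gamma$-pseudomanifold *full* if $\Gamma=\mathbb Z$, or if it has a singular face.

**(T1)** *If $Y$ is path connected and $n\geq2$, every class in $H_n(Y;\Gamma)$ equals $f_*[N]$ for some full $N$ and some map $f:N\to Y$.*

Write a representing cycle as $\sum\pm\sigma_i$, allowing repetitions, and take one oriented simplex for each term. The faces carrying any given singular $(n-1)$-simplex can be grouped into pairs of opposite sign and, for $\mathbb Z/m$, $m$-tuples of equal sign. Glue the faces in each group. Add a sphere mapped to a point; for $\mathbb Z/m$, add instead $m$ discs glued along their boundaries.

After subdivision, the resulting complex has all the required properties except possibly connectivity through regular faces. Homotope the map so that it sends small balls inside the $n$-simplices to a base point of $Y$. Oriented connected sums along such balls then give connectivity without changing the class.

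**(T2)** *Let $N$ be full and let $Q$ be an $(n-1)$-connected polyhedron, $n\ge2$. Two maps $f,g:N\to Q$ with $f_*[N]=g_*[N]$ in $H_n(Q;\Gamma)$ are homotopic.*

Put $\pi=\pi_n(Q)$ and let $\iota\in H^n(Q;\pi)$ be the fundamental class. By the Hopf–Whitney theorem [Wd, Chapter V], the homotopy class of $f$ is determined by $f^*\iota\in H^n(N;\pi)$.

Consider the map $C^n(N;\pi)\to\pi$ that sums the values of a simplicial cochain. Its kernel is generated by coboundaries of cochains on regular faces. Coboundaries of cochains on a singular face map onto $m\pi$. Thus evaluation on $[N]$ is an isomorphism $H^n(N;\pi)\to\pi\otimes\Gamma$. It sends $f^*\iota$ to $\langle\iota,f_*[N]\rangle$, which proves (T2).

*Proof of Proposition 2.* Let $w$ be a Lipschitz chain in $E$ with $\partial w=a-b$. Write $w=\sum_{j=1}^r\epsilon_j\tau_j$ with $\epsilon_j=\pm1$, allowing repetitions, so that $\sum\operatorname{vol}(\tau_j)=\operatorname{vol}(w)$.

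**Step 1: a model of the filling.** Form the finite $\Delta$-complex $W$ with one cell for each singular simplex of $a$, $b$ or $w$, and for each of their iterated faces. After subdivision it is a polyhedron, and the tautological map $\phi:W\to E$ is Lipschitz. We regard $a,b,w$ as cellular chains of $W$.

Let $A,B\subset W$ be the subcomplexes carrying $a,b$. For a zero cycle, use a new vertex mapped into $X$. Since $a$ and $b$ are connected cycles, we can add edges, mapped to Lipschitz paths in $X$, so that $A$ and $B$ are each connected. We still have $\phi(A\cup B)\subset X$.

Using the skeleta of the unsubdivided complex, put
$$Q=W^{(n)}\cup\operatorname{Cone}(W^{(n-1)}),$$
and extend $\phi$ over the cone by coning to $0\in E$. The polyhedron $Q$ is homotopy equivalent to $W^{(n)}/W^{(n-1)}$, a wedge of $n$-spheres, so it is $(n-1)$-connected. It has dimension at most $n$, so $\mathcal H^{n+1}(\phi(Q))=0$. Therefore *Lipschitz homotopies in $Q$ have zero $(n+1)$-volume after composition with $\phi$*.

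**Step 2: a common domain.** Apply (T1) to the class $a\times\mathrm{pt}+\mathrm{pt}\times b$ of $A\times B$. We obtain a full $N$ and maps $f:N\to A$ and $g:N\to B$ with $f_*[N]=[a]$ and $g_*[N]=[b]$. We may take them piecewise linear (PL).

**Step 3: inserting the simplices of $w$.** Let $\beta_j:\Delta^{n+1}\to W$ be the characteristic map of the cell $\tau_j$, and let $e$ be a vertex of $\Delta^{n+1}$. Choose disjoint PL balls $D_1,\dots,D_r$ in the interior of an $n$-simplex of $N$. As $Q$ is connected, $g$ is homotopic in $Q$ to a PL map $g_1$ with constant value $\beta_j(e)$ on each $D_j$.

Choose a PL map $q_j:(D_j,\partial D_j)\to(\partial\Delta^{n+1},e)$ of degree $\epsilon_j$ as follows. It sends one interior simplex affinely onto the face opposite $e$, and sends the rest of $D_j$ into the other faces. Define $g_2:N\to Q$ to be $\beta_jq_j$ on each $D_j$ and $g_1$ elsewhere. In $H_n(Q;\Gamma)$ we have
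$$g_{2*}[N]=[b+\partial w]=[a]=f_*[N].$$
By (T2), $f$ and $g_2$ are homotopic in $Q$.

Finally, deform $g_2$ to $g_1$ in $Q\cup W$ by
$$(x,t)\mapsto\beta_j\big((1-t)q_j(x)+te\big)\qquad(x\in D_j),$$
keeping all other points fixed. The expression inside $\beta_j$ covers each interior point of $\Delta^{n+1}$ exactly once. After composition with $\phi$, this homotopy therefore has volume $\sum_j\operatorname{vol}(\tau_j)=\operatorname{vol}(w)$.

**Step 4: conclusion.** The homotopies $f\simeq g_2$ and $g_1\simeq g$ lie in $Q$ and can be taken PL. Concatenating all three and composing with $\phi$ gives a Lipschitz homotopy from $\phi f$ to $\phi g$ of volume $\operatorname{vol}(w)$. Its ends map into $X$ and represent $[a]$ and $[b]$. Apply Lemma 1 and take the infimum over $w$. $\square$

## 4. Cycles of bounded volume

We need the following form of the Federer–Fleming deformation theorem ([FF]; see [E, §10.3] for Lipschitz chains). We recall the proof to show that it is independent of the coefficients. Cellular chains of a cubical grid are regarded as singular chains through a fixed triangulation.

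**Lemma 3.** *Let $V\subset E$ be a finite-dimensional subspace with fixed linear coordinates. There is $c=c(V,n)$ with the following property. For every Lipschitz $n$-cycle $y$ in $V$ and every $\eta>0$, there is a cellular cycle $p$ of the grid of mesh $\eta$, lying within distance $c\eta$ of $y$, such that*
$$\operatorname{vol}(p)\le c\operatorname{vol}(y),\qquad F(y-p)\le c\eta\operatorname{vol}(y).$$
*If $\Gamma=\mathbb Z$, one can also arrange $\operatorname{vol}(p)\le c\,\mathbf M(y)$, where $\mathbf M(y)$ is the mass of the current defined by $y$.*

*Proof.* For $k=\dim V,\dots,n+1$ in turn, project the part of the cycle in each $k$-cube radially to the boundary of that cube. The centre $u$ is chosen in the middle half of the cube and off the image of the cycle, which is compact and $\mathcal H^k$-null.

At a point $x$, the projection multiplies $n$-volume by at most a constant times $(\eta/|x-u|)^n$. Since $n<k$, the mean of this quantity over $u$ is bounded independently of $x$ and $\eta$. By Fubini's theorem and Markov's inequality, some $u$ increases the volume in the cube by at most a bounded factor. Over $\mathbb Z$, it can be chosen to do the same for the mass. By (1), the straight-line homotopies have total volume at most $c\eta\operatorname{vol}(y)$.

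The final cycle $y'$ lies in the $n$-skeleton, where it is homologous to a cellular cycle $p$. The homology can be taken Lipschitz, and then has zero $(n+1)$-volume. The coefficient of $p$ on an $n$-cube is the signed, weighted count of preimages under $y'$ of almost any point of that cube. Hence $\operatorname{vol}(p)\le\operatorname{vol}(y')$, and over $\mathbb Z$ the cycles $p$ and $y'$ define the same current. $\square$

Given $\varepsilon>0$, take a finite partition of unity $(\psi_i)$ on $X$ subordinate to balls $B(x_i,\varepsilon)$. Define $P:E\to E$ by $Pf=\sum f(x_i)\psi_i$. This operator has finite rank and norm at most one. It moves each point of $X$ by at most $\varepsilon$, because those points are 1-Lipschitz functions. By (1), every Lipschitz cycle $z$ in $X$ satisfies
$$\operatorname{vol}(Pz)\le\operatorname{vol}(z),\qquad F(z-Pz)\le c_n\varepsilon\operatorname{vol}(z).\tag{2}$$

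**Lemma 4.** *(a) For each $L$, the Lipschitz $n$-cycles in $X$ of volume at most $L$ form a totally bounded set for $F$.*

*(b) For each $\theta>0$ there is $\delta>0$ such that $F(z)\le\theta\operatorname{vol}(z)$ for every Lipschitz $n$-cycle $z$ in $X$ with $\operatorname{vol}(z)<\delta$.*

*Proof.* Given $\theta>0$, choose $P$ with $c_n\varepsilon\le\theta/2$. Apply Lemma 3 in $V=P(E)$ with $c\eta\le\theta/2$. For every $z$ we obtain a cellular cycle $p$, in a fixed bounded part of a fixed grid, with
$$F(z-p)\le\theta\operatorname{vol}(z),\qquad\operatorname{vol}(p)\le c\operatorname{vol}(z).$$
Only finitely many such $p$ have volume at most $cL$. As $\theta$ is arbitrary, this proves (a). If $c\operatorname{vol}(z)$ is less than the volume of every $n$-cube of the grid, then $p=0$. This proves (b). $\square$

## 5. Proof of Theorem A

We isolate the minimisation argument, which will be used three times.

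Let $G$ be an abelian group, complete for an invariant metric $\|x-y\|$ that may take the value $\infty$. Let $\mathcal Z$ be a metric space with maps $\kappa:\mathcal Z\to G$ and $\Phi:\mathcal Z\to[0,\infty)$, where $\Phi$ vanishes somewhere. Assume:

- **(H1)** Each set $\{\Phi\le L\}$ is compact, and $\kappa$ is continuous on it.
- **(H2)** For each $\theta>0$ there is $\delta>0$ such that $\Phi(T)<\delta$ implies $\|\kappa T\|\le\theta\Phi(T)$.

If the *cost* $\sum\Phi(T_i)$ of a sequence is finite, then $\sum\kappa T_i$ converges unconditionally by (H2). We call $(T_i)$ a *decomposition* of this sum. Let $\Phi^*(C)\in[0,\infty]$ be the infimum of the costs of the decompositions of $C$. Clearly $\Phi^*$ is subadditive.

**Lemma 5.** *The sets $\{\Phi^*\le L\}$ are compact. Every $C$ with $\Phi^*(C)<\infty$ has a decomposition $(T_i)$ of cost $\Phi^*(C)$ such that, for every $i$:*

- *$\Phi(T_i)=\Phi^*(\kappa T_i)$;*
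- *$\kappa T_i$ is not a sum of nonzero $D',D''$ with $\Phi^*(D')+\Phi^*(D'')=\Phi^*(\kappa T_i)$.*

*Proof.* We begin with a selection principle. For each $k$, let $(T_i^k)_{i\ge1}$ be a decomposition of some $C_k$, of cost at most $L$. Terms with $\Phi=0$ have $\kappa=0$ and may be inserted or deleted. So we may assume that $\Phi(T_i^k)$ is nonincreasing in $i$, and then $\Phi(T_i^k)\le L/i$.

By (H1) and a diagonal argument, we can pass to a subsequence along which $T_i^k\to T_i$ and $\kappa T_i^k\to\kappa T_i$ for every $i$. By (H1), $\Phi$ is lower semicontinuous. Hence $\Phi(T_i)\le L/i$, and Fatou's lemma gives
$$\sum_i\Phi(T_i)^p\le\liminf_k\sum_i\Phi(T_i^k)^p\qquad(p=1,2).\tag{3}$$
Given $\theta$, take $\delta$ from (H2) and $I>L/\delta$. Then $\sum_{i>I}\|\kappa T_i^k\|\le\theta L$ for all $k$, and the same bound holds for $(T_i)$. Consequently $C_k\to\sum_i\kappa T_i$.

Applying this principle to nearly optimal decompositions shows that $\{\Phi^*\le L\}$ is compact. Taking all $C_k=C$ shows that $\Phi^*(C)$ is attained when finite. In particular, $\Phi^*$ is positive on nonzero elements. In a decomposition of least cost we have $\Phi(T_i)=\Phi^*(\kappa T_i)$, since otherwise we could replace $T_i$ by a cheaper decomposition of $\kappa T_i$.

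By the selection principle and both cases of (3), among the least-cost decompositions of $C$ there is one minimising $\sum\Phi(T_i)^2$. Suppose one of its terms had a splitting $\kappa T_i=D'+D''$ as in the statement. Replace $T_i$ by least-cost decompositions of $D'$ and $D''$. The cost is unchanged, while the new terms contribute at most
$$\Phi^*(D')^2+\Phi^*(D'')^2<\Phi(T_i)^2$$
to the sum of squares. This is a contradiction. $\square$

*Proof of Theorem A.* Part 1 follows from Proposition 2 for $n\ge2$, and is trivial for $n=1$. We apply Lemma 5 with $G=\hat H_n(X)$ and $\kappa T=[\![T]\!]$.

For $n\ge2$, let $\mathcal Z$ be the set of limit cycles of finite volume, and let $\Phi=\overline{\operatorname{vol}}$. A diagonal argument shows that $\overline{\operatorname{vol}}$ is lower semicontinuous on the complete space $\mathcal L$. Its sublevel sets are totally bounded by Lemma 4(a), so (H1) holds. For connected $z$, Proposition 2 with $b=0$ gives $\|[\![z]\!]\|\le F(z)$. Lemma 4(b) and passage to the limit now give (H2).

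For $n=1$, let $\mathcal Z$ be the set of Lipschitz maps $\mathbb R/\mathbb Z\to X$ with the uniform metric, and let $\Phi$ be the Lipschitz constant. By (1) and Lemma 1,
$$\|\kappa\gamma-\kappa\gamma'\|\le c_1\max\{\Phi(\gamma),\Phi(\gamma')\}\,\|\gamma-\gamma'\|_\infty.$$
With the Arzelà–Ascoli theorem this gives (H1). Taking $\gamma'$ constant at a point of $\gamma$ gives (H2).

In both cases we claim that $\Phi^*=\operatorname{vol}$. First, every Lipschitz cycle $z$ satisfies $\Phi^*([\![z]\!])\le\operatorname{vol}(z)$. For $n\ge2$, split $z$ into connected cycles. For $n=1$, concatenate its simplices into closed curves of constant speed, which is possible over $\mathbb Z$ and $\mathbb Z/2$. Since $\Phi^*$ is lower semicontinuous by Lemma 5, we get $\Phi^*\le\operatorname{vol}$.

Conversely, $\operatorname{vol}([\![T]\!])\le\overline{\operatorname{vol}}(T)\le\Phi(T)$ for $T\in\mathcal Z$. Subadditivity and lower semicontinuity give
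$$\operatorname{vol}\Big(\sum_i C_i\Big)\le\sum_i\operatorname{vol}(C_i)$$
for every convergent series of classes. Hence $\operatorname{vol}\le\Phi^*$, and no σ-representative of $C$ has total volume below $\operatorname{vol}(C)$.

Lemma 5 now gives part 2. After deleting terms of zero cost it also gives the decomposition in part 3, with $\Phi(T_i)=\overline{\operatorname{vol}}(T_i)=\operatorname{vol}([\![T_i]\!])$.

It remains to prove simplicity when $n=1$. The length of $T_i$ equals its Lipschitz constant, so $T_i$ has constant positive speed. A double point would split it into closed curves of positive lengths $l',l''$, with classes $D',D''$. Then
$$l'+l''=\operatorname{vol}([\![T_i]\!])\le\operatorname{vol}(D')+\operatorname{vol}(D'')\le l'+l''.$$
Thus $\operatorname{vol}(D')=l'>0$ and $\operatorname{vol}(D'')=l''>0$, contradicting primitivity. $\square$

## 6. Proof of Theorem B

Let $\Gamma=\mathbb Z$. Let $\mathbf Z_n(X)$ be the group of integral $n$-currents without boundary supported in $X$. Every Lipschitz chain defines an integral current, which we denote by the same letter. The filling distance on $\mathbf Z_n(X)$ is the metric given by
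$$\operatorname{Fill}(T)=\inf\{\mathbf M(S):S\text{ an integral current in }E,\ \partial S=T\}.$$
We use four published results.

- **(I1)** A mass-bounded sequence in $\mathbf Z_n(X)$ has a subsequence converging weakly in $\mathbf Z_n(X)$, and mass is weakly lower semicontinuous [AK, Theorems 5.2 and 8.5].
- **(I2)** $\operatorname{Fill}(T)\le c_n\mathbf M(T)^{1+1/n}$ [W1].
- **(I3)** For mass-bounded sequences of integral cycles in a Banach space, weak convergence is equivalent to convergence in the filling distance [W2, Theorem 1.4].
- **(I4)** The mass of an integral $k$-current and the $\mathcal H^k$-integral of its absolute multiplicity agree up to a factor bounded in terms of $k$ alone [AK, §9].

**Lemma 6.** *Every Lipschitz $n$-cycle $z$ in $X$ satisfies $c_n^{-1}\operatorname{Fill}(z)\le F(z)\le c_n\operatorname{Fill}(z)$.*

*Proof.* The first inequality follows from (I4).

For the second, we first show that Lipschitz cycles $y_k$ in a fixed finite-dimensional $V\subset E$ satisfy
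$$\mathbf M(y_k)\to0\quad\Longrightarrow\quad F(y_k)\to0.\tag{4}$$
Lemma 3, with sufficiently fine meshes, gives cycles $p_k$ with $F(y_k-p_k)\to0$ and $\operatorname{vol}(p_k)\le c\,\mathbf M(y_k)\to0$. Apply Lemma 3 again to $p_k$, with mesh one. For large $k$ the resulting cellular cycle is zero, so $F(p_k)\le c\operatorname{vol}(p_k)\to0$. This proves (4).

Now let $S$ be an integral current with $\partial S=z$. Take $P$ as in (2) and put $V=P(E)$. Push $S$ forward by $P$, and then by the 2-Lipschitz radial retraction of $V$ onto a ball containing $P(X)$. We obtain a compactly supported integral current $S'$ in $V$ with
$$\partial S'=Pz,\qquad\mathbf M(S')\le2^{n+1}\mathbf M(S).$$
It is an integral current in the classical sense [AK, §11].

The strong approximation theorem [Fe, 4.2.20] provides chains $w_k$, each the image of an integral simplicial chain under a $C^1$ diffeomorphism of $V$, with
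$$\mathbf M(w_k-S')+\mathbf M(\partial w_k-Pz)\to0.$$
The simplices of $w_k$ are embedded and have disjoint interiors, so $\operatorname{vol}(w_k)\le c_n\mathbf M(w_k)$ by (I4). Using (4), we get
$$F(Pz)\le\liminf_k\big(\operatorname{vol}(w_k)+F(Pz-\partial w_k)\big)\le c_n\mathbf M(S).$$
The last constant does not depend on $P$. Let $\varepsilon\to0$ in (2), and take the infimum over $S$. $\square$

*Proof of Theorem B.* Let $\mathcal I$ be the set of admissible integral cycles, that is, the closure of the connected cycles in $(\mathbf Z_n(X),\operatorname{Fill})$. By Lemma 6, the identity on connected cycles induces a bi-Lipschitz embedding $\mathcal I\to\mathcal L$.

Suppose $\overline{\operatorname{vol}}(T)<\infty$. Choose connected cycles $z_k\to T$ of bounded volume, and hence of bounded mass. By (I1) and (I3), a subsequence converges in $\mathcal I$. Its limit corresponds to $T$. This proves part 1.

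Apply Lemma 5 with $\mathcal Z=\mathcal I$ and $\Phi=\mathbf M$. Hypothesis (H1) follows from (I1), (I3) and the Lipschitz continuity of the class map. Hypothesis (H2) follows from (I2). The connected pieces of a Lipschitz cycle $z$ are disjoint, so $\Phi^*([\![z]\!])\le\mathbf M(z)$. Lower semicontinuity then gives $\Phi^*(C)\le\liminf\mathbf M(z_k)$ whenever $[\![z_k]\!]\to C$. In particular, $\Phi^*(C)$ is finite if $\operatorname{vol}(C)$ is. This proves part 2.

Under the hypothesis of part 3, all Lipschitz cycles are connected. So $\mathcal I$ is a closed subgroup of $\mathbf Z_n(X)$, and the class map is a continuous homomorphism. The series $\sum T_i$ converges in mass. By (I1) and (I2), its sum $T$ lies in $\mathcal I$ and has class $C$. Minimality gives $\sum\mathbf M(T_i)\le\mathbf M(T)$, and the reverse inequality is the subadditivity of mass. $\square$

## 7. Proof of Theorem C

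### Hypersurfaces with handles

Let $M_0$ be the boundary of $[-1,1]^{n+1}$. In the interior of its top face choose disjoint closed $n$-cubes $D_j$, of side $8^{-j}$, converging to a point.

Fix a polyhedral hypersurface $R\subset[0,1]^{n+1}$ obtained from the bottom face by attaching one tube above its interior. Thus $R$ is a copy of $S^1\times S^{n-1}$ minus an open ball, and it has the same boundary as the bottom face. Let $R_j$ be the similar copy of $R$ standing on $D_j$.

For $k\le\infty$, obtain $M_k$ from $M_0$ by replacing $D_j$ with $R_j$ for all $j\le k$. For finite $k$ this is a connected sum of $k$ copies of $S^1\times S^{n-1}$, of degree one about the origin. The set $M_\infty$ is compact, and
$$v:=\mathcal H^n(M_\infty)=\lim_k\mathcal H^n(M_k)<\infty.$$

**Claim 1.** *Every singular $n$-cycle in $M_\infty$ has degree $0\in\Gamma$ about the origin.*

Write its class as $f_*\zeta$, where $K$ is a finite complex, $f:K\to M_\infty$ is continuous and $\zeta\in H_n(K;\Gamma)$. Suppose its degree is $e\neq0$.

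Projecting $R_j$ vertically to $D_j$ for all $j>k$ gives a continuous map $r_k:M_\infty\to M_k$. It is homotopic to the inclusion in $\mathbb R^{n+1}\setminus\{0\}$, so $(r_kf)_*\zeta=e[M_k]$.

There are classes $\alpha_1,\dots,\alpha_k\in H^1(M_k;\Gamma)$ and $\beta_1,\dots,\beta_k\in H^{n-1}(M_k;\Gamma)$ with $\langle\alpha_i\smile\beta_j,[M_k]\rangle=\delta_{ij}$. Their pullbacks to $K$ satisfy
$$\langle\alpha_i'\smile\beta_j',\zeta\rangle=e\,\delta_{ij}.$$
Over $\mathbb Z$, the $k$ classes $\alpha'_i$ are therefore linearly independent. Over $\mathbb Z/m$, they are distinct. For large $k$, either conclusion contradicts the finite generation of $H^1(K;\Gamma)$. This proves the claim.

### The space

Choose $\lambda_k\to1$ with $\mathcal H^n(\lambda_kM_k)=v+1/k$ for $k\ge1$. Let $A$ be a closed spherical shell about the origin containing $M_\infty$ and all the $\lambda_kM_k$. In $Y=A\times[0,1]$ consider the compact set
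$$\Sigma=(M_\infty\times\{0\})\cup\bigcup_{k\ge1}\Sigma_k,\qquad\Sigma_k=\lambda_kM_k\times\{1/k\}.$$
Define $g:Y\to\mathbb R^{n+3}$ by $g(y)=\operatorname{dist}(y,\Sigma)\,(1,y)$. This continuous map vanishes exactly on $\Sigma$ and is injective elsewhere.

By Assouad's embedding theorem [As], there is a map $\psi$ from $\mathbb R^{n+3}$ to a Euclidean space such that $\psi(0)=0$ and $|\psi(p)-\psi(q)|$ is bounded above and below by positive multiples of $|p-q|^{1/(n+1)}$. Let $X$ be the graph of $\psi\circ g$, with the Euclidean metric. It is homeomorphic to $Y\cong S^n\times[0,1]^2$, and contains $\Sigma$ as $\Sigma\times\{0\}$.

Radial projection of the $A$-coordinate is a Lipschitz homotopy equivalence $u:X\to S^n$. It identifies $H_n(X;\Gamma)$ with $\Gamma$ by degree.

**Claim 2.** *For every class of patches, $\hat H_n(X)=H_n(X;\Gamma)$, with the discrete topology.*

Let $X'$ be any metric space containing $X$. Extending coordinatewise, we extend $u$ to a $\Lambda$-Lipschitz map $U:X'\to\mathbb R^{n+1}$, with $\Lambda$ independent of $X'$. If
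$$\mathcal H^{n+1}(X'\setminus X)<\omega_{n+1}\Lambda^{-(n+1)},$$
then $U$ misses a point $p$ of the open unit ball. Since $u:X\to\mathbb R^{n+1}\setminus\{p\}$ is injective on $H_n$, so is the inclusion $X\to X'$. Hence the norms of nonzero classes are bounded away from zero, which proves the claim.

**Claim 3.** *A singular simplex in $X$ of finite content is constant or lies in $\Sigma$.*

Let $Z$ be its image, and regard $g$ as a function on $X$. Suppose $g$ is not constant on $Z$. Then some coordinate of $g$ maps the connected set $Z$ onto a nondegenerate interval. By the choice of $\psi$, this coordinate maps sets of diameter $d$ to sets of diameter at most a constant times $d^{n+1}$. Thus $\mathcal H^{n+1}(Z)>0$, so $\mathcal H^n(Z)=\infty$, a contradiction. Therefore $g$ is constant on $Z$, and the claim follows.

### Conclusion

A triangulation of $\Sigma_k$ represents the class $1$ and has content $v+1/k$.

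Now let $(z_i)$ be a σ-representative of $1$ by singular cycles, of finite total content. Some $z_i$ has nonzero degree. By Claim 3, it splits into finitely many cycles, each lying in a single point, in $M_\infty\times\{0\}$, or in some $\Sigma_k$. Cycles of the first kind have degree zero, and so do those of the second kind by Claim 1.

Hence the part of $z_i$ in some $\Sigma_k$ is nonzero in $H_n(\Sigma_k;\Gamma)$. Its simplices cover $\Sigma_k$, because a closed connected $n$-manifold minus a point has trivial $H_n$. It follows that
$$\sum_j\mu(z_j)\ge\mu(z_i)\ge\mathcal H^n(\Sigma_k)=v+\frac1k>v.\qquad\square$$

## 8. The coefficients in dimension one

In the arXiv version of [G], Theorem 3.4 is also stated for $\mathbb Z/m$ with $m\ge3$ and for $\mathbb R$. The decomposition into circles fails for these groups, which is why Theorem A omits them when $n=1$. In both examples below, the argument of Claim 2, applied to finitely many Lipschitz maps to $S^1$, shows that $\hat H_1=H_1$ is discrete.

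**Coefficients $\mathbb Z/m$, $m\ge3$.** Join two vertices by $m$ parallel unit edges $e_1,\dots,e_m$. The cycle $\sum e_i$ has length $m$. A finite combination of circles representing it lifts to an integer cycle $\sum x_ie_i$ with $\sum x_i=0$ and all $x_i\equiv1\pmod m$. Some $x_i$ is at most $1-m$, and none is zero. The circles therefore have total length at least $\sum|x_i|\ge2(m-1)>m$.

**Coefficients $\mathbb R$.** On the flat torus $\mathbb R^2/\mathbb Z^2$, the class $(1,\sqrt2)$ has length $\sqrt3$. The upper bound comes from positive combinations of two closed geodesics with slopes near $\sqrt2$. The lower bound comes from integrating $(dx+\sqrt2\,dy)/\sqrt3$. Equality for a σ-representative would force every simplex to lie in a line of slope $\sqrt2$. A finite cycle of such simplices lies in a finite disjoint union of arcs and points, and so is null-homologous. Thus the infimum is not attained.
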